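\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\udim}{\underline{\dim}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\inn}{in}
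\DeclareMathOperator{\out}{out}

\title[Support $\tau$-tilting graphs of special biserial algebras]{A geometric model for the support $\tau$-tilting graph of a special biserial algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the classification of support $\tau$-tilting modules by curves on a labelled tiled surface, due to Baur and Coelho Sim\~oes, from string algebras to all special biserial algebras. We then determine exactly when the mutation graph is connected, by a finite test on the tiling and its labels. Outside two families of closed surfaces, we prove the stronger statement that a maximal green sequence exists.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Special biserial algebras go back to Skowro\'nski and Waschb\"usch \cite{SW}. They include gentle algebras, string algebras and Brauer graph algebras, and their indecomposable modules and morphisms are known explicitly \cite{BR,CB,Kr,WW}. It is therefore reasonable to expect complete answers for them to two basic questions of $\tau$-tilting theory \cite{AIR}. What are the support $\tau$-tilting modules? Can any two be joined by mutations?

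Baur and Coelho Sim\~oes \cite{BCS} encode a string algebra by a tiled surface with \emph{labels}, which record the relations that the tiles do not see. They answer the first question in terms of collections of arcs whose crossings are all \emph{good} \cite[Theorem C]{BCS}; see \cite{EJR} for an earlier description by strings. Our first result removes the hypothesis that the relations are monomial. Each commutativity relation contributes one closed curve to the model.

\begin{introtheorem}[Theorem~\ref{thm:class}]\label{A}
The support $\tau$-tilting pairs over a special biserial algebra are in bijection with the maximal collections of generalised permissible curves whose crossings are all good. Mutation exchanges one curve.
\end{introtheorem}

This extension is fairly direct, and most of the paper concerns the second question. Write $\sG(A)$ for the mutation graph of a connected algebra $A$. The closest earlier results are the following.
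\begin{itemize}
\item $\sG(A)$ is connected for gentle algebras \cite{FGLZ} and skew-gentle algebras \cite{HZZ}.
\item Asai proved that $\sG(A)$ has at most two components if $A$ is special biserial, and characterised the disconnected case in terms of $g$-vector cones \cite[Corollary 6.6]{As2}.
\item Aihara's work gives disconnectedness for Brauer graphs with at least two edges which have one vertex, or have two vertices and are bipartite \cite[Theorem 2.6]{Ai}.
\item He and Le \cite{HL} determined the components for surface rigid algebras, and the homotopy type of the $\tau$-tilting complex of a Brauer graph algebra.
\end{itemize}

We show how to read the number of components from the relations of an arbitrary special biserial algebra. Let $\sM$ be the set of endpoints of the arcs of the tiling. Call the tiling \emph{exceptional} if the surface is closed, there are at least two arcs, and every arc is incident with every point of $\sM$. In particular, $|\sM|\leq 2$.

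\begin{introtheorem}[Theorem~\ref{thm:green}]\label{B}
A connected special biserial algebra with a non-exceptional tiling has a maximal green sequence. In particular, its mutation graph is connected.
\end{introtheorem}

For an exceptional tiling the answer depends on the labels. Collapsing all bigon tiles gives the \emph{core} of the tiling. The cyclic order of the arcs of the core singles out certain sets of one or two angles, which we call \emph{gates} (Definition~\ref{def:gate}). If $|\sM|=2$, the gates are just the individual angles of the core.

\begin{introtheorem}[Theorem~\ref{thm:main}]\label{C}
Let $A$ be a connected special biserial algebra, with any choice of labelled tiling. Then $\sG(A)$ is disconnected if and only if the tiling is exceptional and one of the following holds:
\begin{enumerate}
\item the core has at least two arcs, and each label meets every gate at its marked point;
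\item the arcs are nested loops on a sphere, and each label contains both angles of some bigon;
\item all tiles are bigons, and any two labels at different marked points meet at least two common bigons.
\end{enumerate}
\end{introtheorem}

For Brauer graph algebras every label makes at least one full turn, so the conditions on the labels hold automatically. In general they do not, and new behaviour appears. For instance, the two components can share an indecomposable summand (Example~\ref{ex:pinch}), which is impossible for surface rigid algebras \cite{HL}. Also, a connected mutation graph need not contain a maximal green sequence (Example~\ref{ex:markov}). We do not determine which exceptional tilings admit one.

Our proofs use Asai's theorems recalled in Section~\ref{sec:background}. The curves we use are the walks and laminates of \cite{AY,BDMTY,PPP}, and the flows of Section~\ref{sec:graph} are those of \cite{Be}, in the closed case. Proposition~\ref{prop:key} was suggested by the homologous saddle connections of Masur and Zorich \cite{MZ}.

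\section{Background on special biserial algebras}\label{sec:background}

Throughout, $\kk$ is an algebraically closed field and $A=\kk Q/I$ is a finite dimensional algebra, with $I$ admissible, $Q$ connected and $n=|Q_0|$. Paths are composed from left to right, modules are right modules, and $P_v=e_vA$.

\begin{definition}
The algebra $A$ is \emph{special biserial} if at most two arrows start and at most two arrows end at each vertex, and each arrow $a$ admits at most one arrow $b$ with $ab\notin I$ and at most one arrow $c$ with $ca\notin I$. It is a \emph{string algebra} if, in addition, $I$ is generated by paths.
\end{definition}

\subsection{Strings and bands}
Let $A$ be special biserial. By \cite{SW,WW}, we may assume that $I$ is generated by paths and by \emph{commutativity relations} $p-\lambda q$. Here $p$ and $q$ are paths from some $v$ to some $u$, with different first arrows and different last arrows, and each spans the socle of the non-uniserial projective-injective module $P_v$. Factoring out these socles gives a string algebra $\overline A$. The indecomposable $A$-modules are these $P_v$ and the string and band modules of $\overline A$. Band modules are fixed by $\tau$.

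We write $M(\sigma)$ for a string module and $M(b,\lambda)$ for a band module with a Jordan block of size one. Bands are read as periodic words. A finite, possibly trivial, subword of a word is a \emph{top subword} if each adjacent letter points away from it. It is a \emph{bottom subword} if each adjacent letter points towards it.

\begin{theorem}[\cite{CB,Kr}]\label{thm:maps}
Let $M$ and $N$ be modules of the form $M(\sigma)$ or $M(b,\lambda)$, other than two isomorphic band modules. Then $\Hom(M,N)\neq0$ if and only if some top subword for $M$ equals, up to inversion, a bottom subword for $N$.
\end{theorem}

\subsection{Mutation and stability}
Following \cite{AIR}, we identify support $\tau$-rigid pairs with basic two-term presilting complexes. The maximal ones are the support $\tau$-tilting pairs. The $g$-vectors of the summands of such a complex $U$ span a cone $C(U)\subseteq\RR^n$, where $P_v$ has $g$-vector $\ee_v$. These cones form a fan \cite{DIJ}. Its $n$-dimensional cones, the \emph{chambers}, are the vertices of $\sG(A)$, and two chambers are adjacent when they share a facet. The positive and negative orthants are chambers. A vector is \emph{rigid} if it lies in a cone of the fan.

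For $\theta\in\RR^n$, let $\theta(d)=\sum_v\theta_vd_v$ and $\theta(M)=\theta(\udim M)$. A module $M$ is \emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta(N)\leq0$ for all submodules $N$. The simple objects in the category of these modules are the \emph{$\theta$-stable} modules \cite{Ki}.

\begin{theorem}[\cite{Ja}, \cite{BST}, {\cite[\S4]{As1}}]\label{thm:red}
Let $\theta$ lie in the relative interior of $C(U)$, and let $m=n-|U|$. The $\theta$-semistable modules form a wide subcategory equivalent to $\md A_U$, for a finite dimensional algebra $A_U$ with $m$ simple modules. Let $S_1,\dots,S_m$ be the $\theta$-stable modules. The map
\[
\pi\colon\RR^n\to\RR^m,\qquad \eta\mapsto(\eta(S_1),\dots,\eta(S_m)),
\]
has kernel spanned by $C(U)$ and sends $\ZZ^n$ onto $\ZZ^m$. It maps the chambers containing $C(U)$ bijectively to the chambers of $A_U$, preserving and reflecting adjacency.
\end{theorem}

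\begin{remark}\label{rem:band}
Stability is an open condition \cite{Ki}, so one $\theta$-stable band module gives infinitely many. Hence no band module is stable for a rigid $\theta$.
\end{remark}

\begin{theorem}[Asai {\cite[Corollaries 1.2, 1.3 and Theorem 1.4]{As2}}]\label{thm:asai}
Let $A$ be connected and special biserial.
\begin{enumerate}
\item The union of the chambers is dense in $\RR^n$ (see also \cite{AY}).
\item Every chamber is connected in $\sG(A)$ to the positive or the negative orthant.
\item Every algebra $A_U$ is special biserial.
\end{enumerate}
\end{theorem}

\begin{theorem}[Adachi {\cite[\S3]{Ad}}]\label{thm:adachi}
If $P$ is an indecomposable projective-injective module, then $\sG(A/\soc P)$ is obtained from $\sG(A)$ by contracting edges. In particular, $\sG(A)$ is connected if and only if $\sG(\overline A)$ is.
\end{theorem}

\section{Labelled tilings}\label{sec:tilings}

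From now on $A$ is special biserial. We use the construction of \cite[Theorem A]{BCS} and \cite[Theorem 4.10]{PPP}, written in terms of half-edges.

Give each vertex $v$ two \emph{half-edges} $h,\bar h$. Distribute the arrows at $v$ so that each half-edge $h$ has at most one incoming arrow $\inn(h)$ and at most one outgoing arrow $\out(h)$, and so that $\inn(\bar h)\out(h)=0$ in $A$. This is possible because $A$ is special biserial, and we fix any such choice. The paths $\inn(\bar h)\out(h)$ are the \emph{tile relations}.

These data define an oriented surface $\sS$, cut into tiles by arcs with endpoints in a set $\sM$. The arcs are the vertices of $Q$, their ends are the half-edges, and the angles between consecutive arcs are the arrows. A path without tile relations turns around a single point of $\sM$. The pair $(\out(h),\inn(\bar h))$ consists of the two angles on one side of the arc $v$, and we call it a \emph{side} of $v$. The surface is closed if and only if two arrows start and two arrows end at every vertex.

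\begin{definition}
A \emph{label} is a minimal path which contains no tile relation and is zero in $\overline A$. The tiling is \emph{exceptional} if $\sS$ is closed, $n\geq2$, and every arc is incident with every point of $\sM$.
\end{definition}

Both paths of a commutativity relation are labels. The algebras $A$ and $\overline A$ thus have the same labelled tiling, and for $A$ we also remember which labels are paired.

If $\inn(h)$ or $\out(h)$ is missing, we add it as an arrow from or to a new vertex of its own, representing a boundary segment. A \emph{word} is a reduced sequence of arrows (direct letters) and inverse arrows which avoids the tile relations and their inverses. A word therefore crosses each arc from one side to the other. It can then continue by exactly one direct letter and exactly one inverse letter.

A \emph{peak} of a word is a vertex at which two letters meet and both point away. A \emph{deep} is one at which both point towards it. A \emph{pass} is the direct path from a peak to a neighbouring deep.

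\section{Classification of support $\tau$-tilting modules}\label{sec:class}

\begin{definition}
A \emph{laminate} is a word, up to inversion, which cannot be extended and whose total number of peaks and deeps is finite and non-zero. A \emph{generalised permissible curve} is either a laminate none of whose passes contains a label, or the closed word $pq^{-1}$ of a commutativity relation $p-\lambda q$.
\end{definition}

Each end of a laminate is a \emph{tail}, which is \emph{outgoing} from a peak or \emph{incoming} to a deep. A tail runs to the boundary or spirals around a puncture. Write $v^+$ for the laminate with a single peak $v$ and no deep, and $v^-$ for its dual.

\begin{definition}
A \emph{crossing} from $\eta$ to $\gamma$ is a top subword of $\eta$ together with an equal bottom subword of $\gamma$, up to inversion. We allow $\eta=\gamma$. The crossing is \emph{good} if the subword contains a label, with one exception: if $p-\lambda q$ is a commutativity relation from $v$ to $u$, then the crossings from $v^+$ to $u^-$ along $p$ and $q$ are not good.
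\end{definition}

To a permissible laminate $\gamma$ we associate the two-term complex
\[
P_\gamma=\Bigl(\bigoplus_{x\text{ deep}}P_x\longrightarrow\bigoplus_{y\text{ peak}}P_y\Bigr),
\]
whose differential is given by the passes. To $\gamma=pq^{-1}$ we associate $P_\gamma=(P_u\xrightarrow{\,p\,}P_v)$.

We also associate a string $\gamma^t$ to $\gamma$. For a laminate, delete each incoming tail together with its deep, and shorten each outgoing tail to its longest initial path in $Q$ without a label. For $\gamma=pq^{-1}$, let $\gamma^t$ be the string of $P_v/\soc P_v$. In both cases, the top subwords of $\gamma^t$ are exactly the top subwords of $\gamma$ without a label. Define $\gamma^b$ dually, using $\rad P_v$ when $\gamma=pq^{-1}$.

\begin{lemma}\label{lem:complexes}
The map $\gamma\mapsto P_\gamma$ is a bijection from the generalised permissible curves to the set consisting of the $P_v[1]$ and the minimal projective presentations of the indecomposable modules other than band modules. Moreover,
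\[
H^0(P_\gamma)=M(\gamma^t)\qquad\text{and}\qquad H^{-1}(\nu P_\gamma)=M(\gamma^b),
\]
with two exceptions for each commutativity relation from $v$ to $u$: we have $H^0(P_{v^+})=P_v=H^{-1}(\nu P_{u^-})$, whereas $M((v^+)^t)=P_v/\soc P_v$ and $M((u^-)^b)=\rad P_v$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a string. At each end, consider the arrow $a$ pointing away from $\sigma$ by which the word can be continued. If adding $a$ gives a string of $\overline A$, add $a$ and then an incoming tail. Otherwise add an outgoing tail. This gives the unique permissible laminate $\gamma$ with $\gamma^t=\sigma$. The only permissible laminates not obtained in this way are the $v^-$.

Over $\overline A$, the complex of $\gamma$ is the usual minimal presentation of $M(\sigma)$ \cite{BR,WW}. Over $A$, the kernel of the projective cover contains in addition the socle of $P_v$, for each peak $v$ which starts a commutativity relation $p-\lambda q$. Suppose that a pass starts at this peak. It is a proper initial part of, say, $p$. Multiplying the generator at its deep by the rest of $p$ gives $p$, since any other pass into that deep is killed by a tile relation. So no further generator is needed, and $P_\gamma$ is the minimal presentation of $M(\sigma)$ over $A$.

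If no pass starts at this peak, then $\gamma=v^+$ and $P_\gamma=P_v$. In this case $M(\sigma)=P_v/\soc P_v$ is presented by the complex of $pq^{-1}$. This proves the bijection and the formula for $H^0$. The formula for $H^{-1}\nu$ is the same computation for $A^{\mathrm{op}}$.
\end{proof}

\begin{theorem}\label{thm:class}
The map $\mathcal C\mapsto\bigoplus_{\gamma\in\mathcal C}P_\gamma$ is a bijection from the maximal collections of generalised permissible curves whose crossings are all good to the support $\tau$-tilting pairs of $A$. Two pairs are related by a mutation if and only if their collections differ in exactly one curve.
\end{theorem}

\begin{proof}
Band modules are not $\tau$-rigid. By Lemma~\ref{lem:complexes} and \cite{AIR}, it suffices to show that $\Hom(P_\gamma,P_\eta[1])=0$ if and only if all crossings from $\eta$ to $\gamma$ are good. This space is dual to $\Hom(M,N)$, where $M=H^0(P_\eta)$ and $N=H^{-1}(\nu P_\gamma)$.

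\textbf{Case 1.} $(\eta,\gamma)=(v^+,u^-)$ for a commutativity relation from $v$ to $u$. Then $M\cong N\neq0$, and there is a crossing which is not good.

\textbf{Case 2.} All other pairs. A non-isomorphism from an indecomposable projective-injective module $P$ to an indecomposable module kills $\soc P$. Dually, a non-isomorphism from an indecomposable module to $P$ has image in $\rad P$. Hence $\Hom(M,N)=\Hom(M(\eta^t),M(\gamma^b))$. By Theorem~\ref{thm:maps}, this vanishes if and only if every crossing from $\eta$ to $\gamma$ contains a label.
\end{proof}

\section{Maximal green sequences}\label{sec:green}

A \emph{maximal green sequence} is a finite chain of torsion classes from $\md A$ to $0$ which cannot be refined. Its terms are functorially finite, and it gives a path in $\sG(A)$ from the positive to the negative orthant \cite{AIR,DIJ}.

\begin{theorem}\label{thm:green}
If the tiling of $A$ is not exceptional, then $A$ has a maximal green sequence and $\sG(A)$ is connected.
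\end{theorem}

\begin{proof}
By Theorem~\ref{thm:asai}(2), it is enough to find a maximal green sequence. We use induction on $n$, the case $n=1$ being clear. For $n\geq2$ we choose a partition $Q_0=Y\sqcup Z$ into non-empty sets with the following property:
\begin{itemize}
\item[$(*)$] each arc in $Y$ has a half-edge $h$ such that no non-zero path starting with $\out(h)$ ends in $Z$.
\end{itemize}

\textbf{Case 1.} $\sS$ has boundary. Some half-edge has no outgoing arrow in $Q$. Let $Y$ consist of its arc.

\textbf{Case 2.} $\sS$ is closed. Some point $x\in\sM$ is not incident with every arc. Let $Y$ be the set of arcs incident with $x$. A path turning around $x$ stays in $Y$, so $(*)$ holds.

Let $\cT_1$ be the torsion class of modules with top supported on $Y$, and let $\cT_2\subseteq\cT_1$ be the torsion class of modules supported on $Y$. The interval $[0,\cT_2]$ is the lattice of torsion classes of $A/\langle e_Z\rangle$. The torsion-free class of $\cT_1$ is $\md A/\langle e_Y\rangle$, so $[\cT_1,\md A]$ is isomorphic to the lattice of torsion classes of $A/\langle e_Y\rangle$.

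Since $Q$ is connected, every block of these two quotients has a vertex of valency less than four. Its tiling therefore has boundary. By induction, both intervals contain a finite chain between their ends which cannot be refined.

It remains to show that $[\cT_2,\cT_1]$ is finite. A torsion class in this interval is determined by the indecomposable modules of $\cT_1\cap\cT_2^\perp$ that it contains. These modules have top supported on $Y$ and socle supported on $Z$. By $(*)$, the word of such a string or band module cannot have a peak with letters on both sides. Thus none is a band module, and the strings consist of at most two direct or inverse paths. Hence there are finitely many of them.
\end{proof}

\section{The mutation graph of an exceptional tiling}\label{sec:graph}

In this section the tiling is exceptional. Put $\delta=(1,\dots,1)$ and
\[
H=\{\theta:\theta(\delta)=0\},\qquad H^{\pm}=\{\theta:\pm\theta(\delta)\geq0\}.
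\]
One turn around a point of $\sM$ meets every arc twice if $|\sM|=1$, and once if $|\sM|=2$.

Let $\widetilde A$ be the string algebra with the same tiling whose labels are all the paths of length $N$ without tile relations. We take $N\geq2n$ large enough that $A$ is a quotient of $\widetilde A$.

\subsection{Flows and leaves}
A \emph{flow} is a function $w\colon Q_1\to\ZZ_{\geq0}$ such that, for each arc $v$ with half-edges $h,\bar h$,
\[
w(\out h)-w(\inn h)=w(\out\bar h)-w(\inn\bar h).
\]
Call this number $\theta_v$. Summing around a point of $\sM$ shows that $\theta\in H$. Conversely, each $\theta\in H\cap\ZZ^n$ arises from a unique flow $w_\theta$ which has a zero at each point of $\sM$.

Given a flow $w$, draw $w(a)$ parallel strands across each angle $a$. The two sides of an arc receive the same number of strands, and we join them without crossings. The result is a family of disjoint simple closed curves, which we read as primitive closed words. Such a word is \emph{peripheral} if it is the oriented cycle around a point of $\sM$. Adding $1$ to $w$ around such a point adds a peripheral curve and changes nothing else.

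\begin{definition}
The \emph{leaves} of $\theta\in H\cap\ZZ^n$ are the curves of $w_\theta$, counted with multiplicity.
\end{definition}

A leaf avoids the zeros of $w_\theta$. It is therefore not peripheral, and its passes have length less than $2n$. So every leaf is a band of $\widetilde A$.

\begin{lemma}\label{lem:height}
A primitive closed word which is not peripheral is a leaf of $\theta$ if and only if its letters can be given \emph{heights} in $\ZZ+\frac12$ such that
\begin{enumerate}
\item direct letters have positive height and inverse letters have negative height;
\item the height increases by $\theta_v$ whenever the word crosses the arc $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be any flow giving $\theta$. Number the strands across $a$ by $t=\frac12,\frac32,\dots$, starting from the marked point. Give a strand the height $w(a)-t$ when it is traversed along $a$, and the opposite height when it is traversed against $a$.

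Suppose that a curve crosses $v$ at position $t$ from the end $h$, and leaves through the side $(\out h,\inn\bar h)$. Whichever of the two angles it uses, it leaves with height $w(\out h)-t$. Likewise it arrives with height $w(\inn h)-t$. This proves (1) and (2) for the curves of $w$.

Conversely, take a word with heights, and let $w$ be $w_\theta$ plus a large constant. Each letter with its height is then a strand of $w$. Rules (1) and (2) determine the next letter and its height, both in the word and in the curve. So the word is a curve of $w$. As it is not peripheral, it is a leaf.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $A$ be a string algebra. Then $\theta\in H\cap\ZZ^n$ is rigid if and only if every leaf of $\theta$ contains a label.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:height}, $\theta$ vanishes on the dimension vector of each leaf. It is positive on the top subwords of leaves and negative on their bottom subwords.

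Work first over $\widetilde A$. Let $M_\lambda=\bigoplus_cM(c,\lambda)$, summed over the leaves, and let $P_\lambda=(P^{-1}\to P^0)$ be its presentation by deeps, peaks and passes. The number of peaks minus the number of deeps at $v$ is $w_\theta(\out h)-w_\theta(\inn h)$, so $P_\lambda$ has $g$-vector $\theta$. For general $\lambda,\mu$, Theorem~\ref{thm:maps} gives $\Hom(M_\lambda,M_\mu)=0$. Hence the map
\[
\Hom(P^0,M_\mu)\longrightarrow\Hom(P^{-1},M_\mu)
\]
induced by $P_\lambda$ is injective. It is bijective because $\theta(M_\mu)=0$. Surjectivity says that $\Hom(P_\lambda,P_\mu[1])=0$. Injectivity passes to submodules of $M_\mu$, so each $M(c,\mu)$ is $\theta$-semistable.

Suppose that every leaf contains a label. The vanishing of $\Hom(P_\lambda,P_\mu[1])$ persists after applying $-\otimes_{\widetilde A}A$. Each leaf now has a pass equal to zero, so its parameter can be removed by rescaling the summands. Thus $P_\lambda\otimes A\cong P_\mu\otimes A$ is presilting, and $\theta$ is rigid.

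Suppose that a leaf $c$ contains no label. Then $M(c,\mu)$ is a $\theta$-semistable $A$-module, and it has a $\theta$-stable submodule $S$. If $S$ were a string module, some top subword $\sigma$ for $S$ would be a bottom subword of $c$. This would give both $\theta(M(\sigma))\geq0$ and $\theta(M(\sigma))<0$. So $S$ is a band module, and $\theta$ is not rigid by Remark~\ref{rem:band}.
\end{proof}

\subsection{The two components}
The next lemma is close to Asai's characterisation \cite[Corollary 6.6]{As2}. We prove the form that we need.

\begin{lemma}\label{lem:half}
Let $A$ be special biserial with an exceptional tiling.
\begin{enumerate}
\item If the non-rigid vectors are dense in $H$, then $\sG(A)$ is disconnected.
\item If $\sG(A)$ is disconnected, then one component consists of chambers contained in $H^+$ and the other of chambers contained in $H^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
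(1) No chamber has interior meeting $H$, and no facet lies in $H$. So each chamber lies in $H^+$ or $H^-$, and adjacent chambers lie on the same side.

(2) By Lemma~\ref{lem:rigid}, no non-zero integral vector in $H$ is rigid for $\widetilde A$. By the proof of (1) and Theorem~\ref{thm:asai}(2), every chamber of $\widetilde A$ lies in $H^+$ or $H^-$ and is connected to the orthant on its side.

The functor $-\otimes_{\widetilde A}A$ preserves two-term presilting complexes and their $g$-vectors. Hence every chamber of $\widetilde A$ lies in a chamber of $A$, and adjacent chambers lie in equal or adjacent ones. By Theorem~\ref{thm:asai}(1), a chamber of $A$ not contained in $H^-$ contains a chamber of $\widetilde A$ lying in $H^+$. It is therefore connected to the positive orthant. Similarly, a chamber not contained in $H^+$ is connected to the negative orthant. If $\sG(A)$ is disconnected, no chamber is connected to both.
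\end{proof}

A non-zero rigid vector in $H$ need not connect the two components. We now show that, if it fails to do so, it has a very restricted shape.

\begin{proposition}\label{prop:key}
Let $A$ be a string algebra with $\sG(A)$ disconnected, and let $0\neq\theta\in H\cap\ZZ^n$ be rigid.
\begin{enumerate}
\item There is a non-empty proper subset $Z\subset Q_0$ with $\sum_{v\in Z}\theta_v=0$.
\item If $\theta$ has a single leaf $c$, then either $\udim c=2\delta$, or $|\sM|=2$ and $\udim c=\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the notation of Theorem~\ref{thm:red}.

\textbf{Step 1.} \emph{Some block $B$ of $A_U$ has an exceptional tiling, and the dimension vectors of the $S_i$ belonging to $B$ add up to $\delta$.}

By Lemma~\ref{lem:half}, $C(U)$ lies in $H^+$ or $H^-$. Its relative interior meets $H$, so $C(U)\subseteq H$. Therefore $\delta=\sum_i\ell_i\,\udim S_i$ for a non-zero vector $\ell\in\ZZ^m$, and $\eta(\delta)=\pi(\eta)(\ell)$ for all $\eta$. It follows that each chamber of $A_U$ lies on one side of the hyperplane $\ell^\perp$, and that adjacent chambers lie on the same side.

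The chambers of $A_U$ are products of chambers of its blocks. In particular, we can choose the positive or negative orthant independently in each block. If $\ell$ had non-zero entries in two blocks, one such product would meet both open sides of $\ell^\perp$. So $\ell$ is supported on a single block $B$.

The two orthants of $B$ lie on opposite sides of $\ell^\perp$, so $\sG(B)$ is disconnected. By Theorems~\ref{thm:asai}(3) and~\ref{thm:green}, $B$ is special biserial with an exceptional tiling. Let $\delta_B$ be its vector $(1,\dots,1)$. By Lemma~\ref{lem:half} and density, the chambers in one component of $\sG(B)$ are dense in the half-space defined by $\delta_B$. They all lie on one side of $\ell^\perp$, so $\ell$ is an integer multiple of $\delta_B$. Since the entries of $\delta$ equal $1$, we get $\ell=\delta_B$.

Let $S_1,\dots,S_r$ be the stable modules belonging to $B$. Then $r\geq2$, and their supports partition $Q_0$. This proves (1). By Remark~\ref{rem:band}, they are string modules, and each string visits its vertices once.

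Call an arrow \emph{used} if it occurs in one of these strings. Call a side \emph{free} if neither of its angles is used. Each $S_i$ has exactly two free sides, one at each end.

\textbf{Step 2.} \emph{The outgoing arrow of every free side ends at a free side.}

An extension with quotient $S_i$ and submodule $S_j$ is given by scalars $\xi_a$, one for each arrow $a$ from the support of $S_i$ to that of $S_j$. The used arrows form a forest, so after a change of basis $\xi_a=0$ for all used $a$.

Suppose that $\xi_a\neq0$, where $a=\out(h)$. If $\inn(\bar h)$ were used, the tile relation $\inn(\bar h)a$ would act non-trivially on the extension. So $a$ starts at a free side. Dually, $a$ ends at a free side.

Hence $\sum_{j\leq r}\dim\Ext^1(S_i,S_j)$ is at most the number of arrows from a free side of $S_i$ to a free side. This sum equals $2$, because the tiling of $B$ is closed. Each of the two free sides of $S_i$ has just one outgoing arrow, so Step 2 follows. We call these arrows \emph{connecting}.

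\textbf{Step 3.} \emph{Proof of (2).}

Enter some $S_i$ at a free side, run through it, and leave along the connecting arrow at its other end. We arrive at a free side. This defines a permutation of the free sides, whose cycles give closed words $c_1,\dots,c_k$. Together they traverse each connecting arrow once and each $S_i$ twice. So they are primitive and pairwise distinct, and
\[
\udim c_1+\dots+\udim c_k=2\delta.
\]

Give the connecting arrows height $\frac12$. Give a letter inside $S_i$ the height $\frac12+\theta(M(\sigma))$, where $\sigma$ is the part of $S_i$ traversed before it. As $\theta(S_i)=0$, rule (2) of Lemma~\ref{lem:height} holds. The module $M(\sigma)$ is a proper quotient of $S_i$ if the letter is direct, and a proper submodule if it is inverse. So rule (1) follows from stability. Hence each $c_j$ is peripheral or equal to $c$.

Suppose that all the $c_j$ are peripheral. Then no arrow is traversed twice, so no arrow is used. All the $S_i$ are then simple, and $\theta=0$, a contradiction. Thus $c$ occurs exactly once among the $c_j$. A peripheral word has dimension vector $2\delta$ if $|\sM|=1$, and $\delta$ if $|\sM|=2$. The displayed equation now gives (2).
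\end{proof}

\subsection{The core and its gates}
A \emph{bigon} is a tile with two angles, that is, a pair of distinct arrows $a,b$ such that $(a,b)$ and $(b,a)$ are both sides. If all tiles are bigons, the tiling consists of $n$ parallel arcs between two points on a sphere.

Otherwise the bigons form linear chains. Collapsing each chain to a single arc gives the \emph{core}, whose angles are the angles not in bigons. If the core has one arc, this arc is a loop bounding two monogons, and the original tiling consists of $n$ \emph{nested loops} on a sphere. If it has at least two arcs, the core is itself an exceptional tiling.

\begin{definition}\label{def:gate}
Suppose that the core has $m\geq2$ arcs, and let $a$ be an angle of the core. Let $v_1,\dots,v_r$ be the arcs of the core met in one turn around the marked point of $a$, starting just after $a$.
\begin{enumerate}
\item If $|\sM|=2$, so that $r=m$, put $\kappa(a)=\{a\}$. Every $\kappa(a)$ is a \emph{gate}.
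\item If $|\sM|=1$, so that $r=2m$, put $\kappa(a)=\{a,a'\}$ when $v_1,\dots,v_m$ are distinct, where $a'$ is the angle after $v_m$. Put $\kappa(a)=\{a\}$ otherwise. Then $\kappa(a)$ is a \emph{gate} if there is no $k$ with $0<k<m$ such that $(v_1,\dots,v_k)$ is a permutation of $(v_{r-k+1},\dots,v_r)$.
\end{enumerate}
A label \emph{meets} a set of angles if it contains one of them.
\end{definition}

\begin{lemma}\label{lem:gate}
Consider flows on a core with at least two arcs.
\begin{enumerate}
\item For integral $\theta$ outside finitely many proper subspaces of $H$, the set of zeros of $w_\theta$ at each point of $\sM$ is a gate.
\item Every gate is the set of zeros of some $w_\theta$ at its marked point.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<k<r$, put $d_k=\ee_{v_1}+\dots+\ee_{v_k}$. The weight of the angle after $v_k$ is $w_\theta(a)+\theta(d_k)$.

(1) The vector $d_k$ is annihilated by all of $H$ only if $d_k=\delta$. So, for general $\theta$, the set of zeros is $\kappa(a)$ for any zero $a$. If it is not a gate, then $d_k+d_{r-k}=2\delta$ for some $0<k<m$. But $\theta(d_k)$ and $\theta(d_{r-k})$ are both positive, a contradiction.

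(2) We need $\theta\in H$ with $\theta(d_k)>0$ whenever $d_k\neq\delta$. If $|\sM|=2$, take $\theta_{v_i}=m+1-2i$, so that $\theta(d_k)=k(m-k)$.

If $|\sM|=1$, let $\iota(i)$ be the other position of the arc $v_i$, and take $\theta_{v_i}=r+1-i-\iota(i)$. This is modelled on Masur's suspension data \cite{Ma}. Then $\theta\in H$, and
\[
\theta(d_k)=\sum_{i\leq k}(r+1-i)-\sum_{i\leq k}\iota(i)\geq0.
\]
Equality holds if and only if $\iota$ sends the first $k$ positions to the last $k$. This condition is unchanged if $k$ is replaced by $r-k$. Since $\kappa(a)$ is a gate, it can hold only for $k=m$, where it says that $d_k=\delta$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:main}
Let $A$ be a connected special biserial algebra with a labelled tiling. The graph $\sG(A)$ has two components if the tiling is exceptional and one of the following holds, and it is connected otherwise:
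\begin{enumerate}
\item the core has at least two arcs, and each label meets every gate at its marked point;
\item the arcs are nested loops on a sphere, and each label contains both angles of some bigon;
\item all tiles are bigons, and any two labels at different marked points meet at least two common bigons.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:adachi} and~\ref{thm:green}, we may assume that $A$ is a string algebra and that the tiling is exceptional. Lemmas~\ref{lem:rigid} and~\ref{lem:half}(1) and Proposition~\ref{prop:key}(1) give two tests.
\begin{itemize}
\item[(D)] If every integral $\theta$ outside finitely many proper subspaces of $H$ has a leaf without a label, then $\sG(A)$ is disconnected.
\item[(C)] If, for all integral $\theta$ in some non-empty open cone of $H$, every leaf contains a label, then $\sG(A)$ is connected.
\end{itemize}
For (C), choose $\theta$ in the cone with $\sum_{v\in Z}\theta_v\neq0$ for all non-empty proper subsets $Z$.

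\medskip
\textbf{Case 1.} The core has at least two arcs.

For $\theta\in H$, define a vector $\theta^\circ$ on the core by adding the coordinates of the arcs collapsed together. This is a surjective linear map onto the hyperplane $H$ of the core.

\emph{Case 1.1. Each label meets every gate at its marked point.}

Let $\theta$ be integral, with $\theta^\circ\neq0$ general in the sense of Lemma~\ref{lem:gate}(1). Take a leaf $c^\circ$ of $\theta^\circ$ with its heights. We lift it by crossing the collapsed arcs one at a time, adding the corresponding coordinates of $\theta$ to the height. In each bigon, we choose the direct or the inverse letter according to the sign of the height. By Lemma~\ref{lem:height}, the lift is a leaf of $\theta$. Like $c^\circ$, it avoids a gate at each point of $\sM$. So it contains no label, and (D) applies.

\emph{Case 1.2. A label $p$ at $x\in\sM$ does not meet a gate $\kappa$ at $x$.}

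Let $X$ be the maximal path around $x$ which contains $p$ and avoids $\kappa$. Write $X=\out(h_1)\cdots\out(h_{k-1})$, with $\out(h_i)=\inn(h_{i+1})$, and put $E=\{h_1,\dots,h_k\}$. Both $\inn(h_1)$ and $\out(h_k)$ lie in $\kappa$. If $|\sM|=|\kappa|=1$, then $E$ contains all half-edges. Otherwise it contains exactly one half-edge of each arc.

There is a flow which is zero on $\kappa$ and positive on $X$. To see this, take $\theta^\circ$ from Lemma~\ref{lem:gate}(2), divide each coordinate equally among the arcs collapsed together, and clear denominators. The weights of the bigon angles at $x$ then interpolate linearly between those of consecutive angles of the core. Two consecutive angles of the core cannot both lie in $\kappa$, so these weights are positive.

Among all flows which are zero on $\kappa$ and positive on $X$, choose $w$ of least total weight. The strands nearest to $x$ along $X$ belong to one curve $c$. The flow counting the letters of $c$ satisfies the same two conditions, so by minimality $c$ is the only curve of $w$. It contains $X$ and avoids $\kappa$, so it is not peripheral. Hence $w=w_\theta$ for some $\theta\neq0$ whose single leaf is $c$. As $c$ contains $p$, the vector $\theta$ is rigid.

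Suppose that $\sG(A)$ is disconnected. By Proposition~\ref{prop:key}(2), every side has the same total weight $d\in\{1,2\}$, and $d=2$ if $|\sM|=1$. Put $a=\out(h_k)\in\kappa$ and $b=\inn(\overline{h_k})$, and write $b=\out(g)$. Then
\[
w(a)=0,\qquad w(b)=d,\qquad w(\inn\bar g)=0.
\]

We claim that $\bar g\in E$. This is clear if $E$ contains all half-edges. Otherwise $\overline{h_k}\notin E$, so $b$ is not in $X$. Also $b\notin\kappa$, since $w(b)>0$. Hence $g\notin E$, and so $\bar g\in E$.

Since $w$ is positive on $X$ and $w(\inn\bar g)=0$, we must have $\bar g=h_1$. If $\kappa=\{a\}$, then $\inn(\bar g)=a$. So $(a,b)$ and $(b,a)$ are both sides, and $a$ lies in a bigon. This is impossible, as $a$ is an angle of the core.

If $|\kappa|=2$, then $d=2$ and $w$ has total weight $2n$. But $Xb^{-1}$ is a closed word with $n$ letters, and its flow is zero on $\kappa$ and positive on $X$. This contradicts minimality. Therefore $\sG(A)$ is connected.

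\medskip
In the remaining cases, number the arcs $u_1,\dots,u_n$ so that the $i$th bigon has angles $\alpha_i\colon u_i\to u_{i+1}$ and $\beta_i\colon u_{i+1}\to u_i$. Put $y_i=\theta_{u_1}+\dots+\theta_{u_i}$, so that $y_n=0$.

\medskip
\textbf{Case 2.} The arcs are nested loops.

The cycle around the marked point is
\[
\varepsilon\,\alpha_1\cdots\alpha_{n-1}\,\varepsilon'\,\beta_{n-1}\cdots\beta_1,
\]
where $\varepsilon$ and $\varepsilon'$ are the angles of the monogons. Orient a leaf so that $\varepsilon$ has height $s>0$. The leaf crosses the $i$th bigon with height $s+y_i$, has height $s$ at $\varepsilon'$, crosses back with height $s-y_i$, and closes up. By Lemma~\ref{lem:height}, every $s$ for which some height is negative gives a leaf.

If $y_1,\dots,y_{n-1}$ are non-zero, then $s=\frac12$ gives a leaf which uses only one angle of each bigon. So (D) applies if each label contains both angles of some bigon.

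Otherwise, some label $p$ contains at most one angle of each bigon. Consider the non-empty open cone on which $y_i>0$ whenever $\alpha_i$ is in $p$, and $y_i<0$ whenever $\beta_i$ is in $p$. On this cone every leaf agrees with the displayed cycle along $p$. So (C) applies.

\medskip
\textbf{Case 3.} All tiles are bigons.

Take indices modulo $n$. The $\alpha_i$ lie at one marked point and the $\beta_i$ at the other. By Lemma~\ref{lem:height}, the leaves correspond to the sets $J=\{i:s+y_i>0\}$, with $s\in\ZZ+\frac12$, which are non-empty and proper. The leaf of $J$ uses $\alpha_i$ for $i\in J$ and $\beta_i^{-1}$ for $i\notin J$. If the $y_i$ are distinct, these sets form a chain $J_1\subset\dots\subset J_{n-1}$ with $|J_j|=j$. Each such chain arises on an open cone of $H$.

Let $\beta(p)$ denote the set of bigons met by a label $p$. It has at least two elements. The leaf of $J$ contains a label $p$ at the first point if and only if $\beta(p)\subseteq J$. It contains a label $q$ at the second point if and only if $\beta(q)\cap J=\emptyset$.

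Suppose that all leaves of a chain contain labels. The leaf of $J_1$ has no label at the first point, and the leaf of $J_{n-1}$ has none at the second. So there are $j,p,q$ with $\beta(q)\cap J_{j-1}=\emptyset$ and $\beta(p)\subseteq J_j$. This gives $|\beta(p)\cap\beta(q)|\leq1$. Hence (D) applies under condition (3).

Conversely, suppose that $|\beta(p)\cap\beta(q)|\leq1$ for labels $p,q$ at the first and second point. Order the bigons so that those in $\beta(p)\setminus\beta(q)$ come first, followed by the common one if it exists. Every initial segment contains $\beta(p)$ or is disjoint from $\beta(q)$. So (C) applies.
\end{proof}

\begin{example}\label{ex:markov}
Let $Q$ be the cycle of double arrows $1\rightrightarrows2\rightrightarrows3\rightrightarrows1$. Tile the torus by two triangles, with one point in $\sM$ and cyclic order $1,2,3,1,2,3$. There are no bigons, and the gates are the three pairs of parallel arrows. By Theorem~\ref{thm:main}, $\sG(A)$ is connected if and only if some label has length two.

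However, no choice of labels gives a maximal green sequence. Such a sequence would restrict to one for each of the three Kronecker quotients \cite{DIRRT}. In the unique maximal green sequence of the Kronecker algebra, the simple module at the source leaves the torsion class before the one at the sink. This cannot hold all the way around the cycle. So the hypothesis of Theorem~\ref{thm:green} cannot be replaced by connectedness of $\sG(A)$.
\end{example}

\begin{example}\label{ex:pinch}
Consider the exceptional tiling of the torus whose cycle around the marked point is
\[
1\xrightarrow{a_1}3\xrightarrow{a_2}1\xrightarrow{\,b\,}2\xrightarrow{a_3}3\xrightarrow{a_4}2\xrightarrow{\,a\,}1,
\]
with the single label $p=a_1a_2ba_3a_4$. The angles $a,b$ form a bigon, and the gates are $\{a_1,a_3\}$ and $\{a_2,a_4\}$. The label meets both, so $\sG(A)$ has two components.

The vector $\theta=\ee_1-\ee_2\in H$ has the single leaf $pb^{-1}$. It is therefore rigid, represented by $U=(P_2\xrightarrow{\,b\,}P_1)$. As in Step~1 of Proposition~\ref{prop:key}, the two orthants of $A_U$ correspond to chambers on opposite sides of $H$. Thus $U$ is a summand of support $\tau$-tilting pairs in both components. The support $\tau$-tilting simplicial complex of this string algebra is connected, although its mutation graph is not.
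\end{example}

\begin{thebibliography}{DIRRT}

\bibitem[Ad]{Ad} T.~Adachi, \emph{The classification of $\tau$-tilting modules over Nakayama algebras}, J. Algebra 452 (2016).

\bibitem[AIR]{AIR} T.~Adachi, O.~Iyama, I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014).

\bibitem[Ai]{Ai} T.~Aihara, \emph{Examples of tilting-discrete symmetric algebras}, arXiv:2511.06695.

\bibitem[AY]{AY} T.~Aoki, T.~Yurikusa, \emph{Complete gentle and special biserial algebras are $g$-tame}, J. Algebraic Combin. 57 (2023).

\bibitem[As1]{As1} S.~Asai, \emph{The wall-chamber structures of the real Grothendieck groups}, Adv. Math. 381 (2021).

\bibitem[As2]{As2} S.~Asai, \emph{Non-rigid regions of real Grothendieck groups of gentle and special biserial algebras}, arXiv:2201.09543.

\bibitem[BCS]{BCS} K.~Baur, R.~Coelho Sim\~oes, \emph{A geometric model for the module category of a string algebra}, arXiv:2403.07810.

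\bibitem[Be]{Be} J.~Berggren, \emph{Flows on gentle algebras}, arXiv:2507.12688.

\bibitem[BDMTY]{BDMTY} T.~Br\"ustle, G.~Douville, K.~Mousavand, H.~Thomas, E.~Y{\i}ld{\i}r{\i}m, \emph{On the combinatorics of gentle algebras}, Canad. J. Math. 72 (2020).

\bibitem[BST]{BST} T.~Br\"ustle, D.~Smith, H.~Treffinger, \emph{Wall and chamber structure for finite-dimensional algebras}, Adv. Math. 354 (2019).

\bibitem[BR]{BR} M.~C.~R.~Butler, C.~M.~Ringel, \emph{Auslander--Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra 15 (1987).

\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{Maps between representations of zero-relation algebras}, J. Algebra 126 (1989).

\bibitem[DIJ]{DIJ} L.~Demonet, O.~Iyama, G.~Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019).

\bibitem[DIRRT]{DIRRT} L.~Demonet, O.~Iyama, N.~Reading, I.~Reiten, H.~Thomas, \emph{Lattice theory of torsion classes: beyond $\tau$-tilting theory}, Trans. Amer. Math. Soc. Ser. B 10 (2023).

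\bibitem[EJR]{EJR} F.~Eisele, G.~Janssens, T.~Raedschelders, \emph{A reduction theorem for $\tau$-rigid modules}, Math. Z. 290 (2018).

\bibitem[FGLZ]{FGLZ} C.~Fu, S.~Geng, P.~Liu, Y.~Zhou, \emph{On support $\tau$-tilting graphs of gentle algebras}, J. Algebra 628 (2023).

\bibitem[HL]{HL} P.~He, B.~Le, \emph{Exchange graphs and $\tau$-tilting complexes of surface rigid algebras}, arXiv:2610.41703.

\bibitem[HZZ]{HZZ} P.~He, Y.~Zhou, B.~Zhu, \emph{Mutation graph of support $\tau$-tilting modules over a skew-gentle algebra}, arXiv:2212.10880.

\bibitem[Ja]{Ja} G.~Jasso, \emph{Reduction of $\tau$-tilting modules and torsion pairs}, Int. Math. Res. Not. (2015).

\bibitem[Ki]{Ki} A.~D.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. 45 (1994).

\bibitem[Kr]{Kr} H.~Krause, \emph{Maps between tree and band modules}, J. Algebra 137 (1991).

\bibitem[Ma]{Ma} H.~Masur, \emph{Interval exchange transformations and measured foliations}, Ann. of Math. 115 (1982).

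\bibitem[MZ]{MZ} H.~Masur, A.~Zorich, \emph{Multiple saddle connections on flat surfaces and the principal boundary of the moduli spaces of quadratic differentials}, Geom. Funct. Anal. 18 (2008).

\bibitem[PPP]{PPP} Y.~Palu, V.~Pilaud, P.-G.~Plamondon, \emph{Non-kissing and non-crossing complexes for locally gentle algebras}, J. Comb. Algebra 3 (2019).

\bibitem[SW]{SW} A.~Skowro\'nski, J.~Waschb\"usch, \emph{Representation-finite biserial algebras}, J. Reine Angew. Math. 345 (1983).

\bibitem[WW]{WW} B.~Wald, J.~Waschb\"usch, \emph{Tame biserial algebras}, J. Algebra 95 (1985).

\end{thebibliography}

\end{document}
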